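# A Short Proof of the Stratification Theorem for Higher-Order Logic Programming

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Bogaerts et al. (2024) that the well-founded model of a stratified higher-order logic program is two-valued and is its unique stable model. The proof uses a reduct in which the arguments of predicates are treated like negated atoms. For every program, the operator that returns the least model of the reduct preserves two-valuedness and fixes every three-valued stable model. For a stratified program, some power of this operator is constant. The theorem follows at once. The same operator also shows that the model exists, so the existence theorem of Approximation Fixpoint Theory is not needed. The only result we import is the Knaster–Tarski theorem.

## 1 Introduction

Higher-order logic programs received a stable model semantics in the work of Bogaerts et al. (2024), who obtained it from Approximation Fixpoint Theory (AFT) (Denecker et al. 2004). Their central result (Theorem 7.4, together with Theorem 7.3) is that a *stratified* program has a two-valued well-founded model, which is also its only stable model. Later work on expressive power and on equilibrium semantics relies on this result (Charalambidis et al. 2026a,b).

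The original proof compares two semantics of the language. It shows, by structural induction, that if an interpretation is two-valued below some stratum, then on that stratum the three-valued consequence operator splits into two copies of the two-valued one. It then locates the first stratum on which the well-founded model is not two-valued, splices a new interpretation out of the two bounds of the model, and reaches a contradiction. The existence of the well-founded model is imported from AFT.

In this paper we give a proof that needs none of these three steps. The main idea is to *deduce two-valuedness from uniqueness*. We define an operator $\Gamma$ on three-valued interpretations, in the manner of Gelfond and Lifschitz (1988) and Przymusinski (1990), and check three facts:

1. $\Gamma$ maps two-valued interpretations to two-valued ones.
2. $\Gamma$ fixes every three-valued stable model.
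3. If the program has $r$ strata, then $\Gamma^r$ is constant.

Evaluating $\Gamma^r$ at a two-valued interpretation shows that its constant value is two-valued. Evaluating it at a three-valued stable model shows that the model equals this value. The first two facts hold for all programs. Stratification enters only in the third, where all that matters is which predicates a rule mentions.

Section 2 illustrates the idea, and Sections 3 and 4 recall the definitions. Section 5 introduces $\Gamma$. Section 6 derives the theorem, as well as the other theorems of Bogaerts et al. (2024). Section 7 discusses the origins of the ingredients. Complete proofs are in the two appendices.

## 2 A Motivating Example

Consider the following program, where `p` and `q` are propositions and `neg` takes a truth value as its argument.

```
neg R :- ~R.
p :- p.
q :- neg p.
```

The predicates `neg` and `p` form stratum 0, and `q` forms stratum 1. Given an interpretation $\mathcal K$, we freeze the argument `p` of the last rule at the value $\mathcal K(\mathtt p)$. We then apply the rules repeatedly, starting with everything false, and call the result $\Gamma(\mathcal K)$.

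Whatever $\mathcal K$ is, $\Gamma(\mathcal K)$ makes `p` false and interprets `neg` as negation. The value of `q` still depends on $\mathcal K$, and it is undefined if $\mathcal K(\mathtt p)$ is. In a second round the argument is frozen at false, so `q` becomes true and no trace of $\mathcal K$ remains. Since the starting point is irrelevant, we could have chosen a two-valued one, and then no undefined value would ever have appeared.

## 3 The Language $\mathcal{HOL}$

The language and its semantics are those of Bogaerts et al. (2024). *Predicate types* $\pi$ and *argument types* $\rho$ are given by

$$\pi ::= o \mid \rho\to\pi, \qquad\qquad \rho ::= \iota \mid \pi .$$

*Terms* are built from typed variables, individual constants (of type $\iota$) and predicate constants (of predicate types) by application: terms $\mathsf E_1:\rho\to\pi$ and $\mathsf E_2:\rho$ yield a term $(\mathsf E_1\,\mathsf E_2):\pi$. A *literal* is a term $\mathsf E:o$, the negation ${\sim}\mathsf E$ of such a term, or an equality between terms of type $\iota$. Note that an equality contains no predicate constants. A *program* is a finite set of rules

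$$\mathsf p\ \mathsf R_1\cdots\mathsf R_n\leftarrow \mathsf L_1\wedge\cdots\wedge\mathsf L_m,$$

where $\mathsf p$ is a predicate constant, the $\mathsf R_i$ are distinct variables, the head has type $o$, and the $\mathsf L_j$ are literals. We fix a program $\mathsf P$ throughout.

**Definition 3.1.** An occurrence of a predicate constant in a body is *frozen* if it lies under a negation or inside the argument $\mathsf E_2$ of an application $(\mathsf E_1\,\mathsf E_2)$. The program is *stratified* if its predicate constants can be assigned natural numbers $S(\mathsf p)$ so that every occurrence of a predicate constant $\mathsf q$ in the body of a rule for $\mathsf p$ satisfies $S(\mathsf q)\le S(\mathsf p)$, with strict inequality if the occurrence is frozen.

This is the original definition, with a name given to the occurrences for which it requires strict inequality. An occurrence that is not frozen is the leftmost symbol of a positive literal.

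## 4 The Three-Valued Semantics and Stable Models

Let $U$ be the set of individual constants of $\mathsf P$. Every type has a two-valued and a three-valued meaning:

$$
\begin{aligned}
[\![\iota]\!]&=U, & [\![o]\!]&=\{\mathit{false},\mathit{true}\}, & [\![\rho\to\pi]\!]&=[\![\rho]\!]\to[\![\pi]\!],\\
[\![\iota]\!]^*&=U, & [\![o]\!]^*&=\{\mathit{false},\mathit{undef},\mathit{true}\}, & [\![\rho\to\pi]\!]^*&=[\![\rho]\!]\to[\![\pi]\!]^*.
\end{aligned}
$$

The arrows on the right denote full function spaces. All these sets are finite, and $[\![\rho]\!]\subseteq[\![\rho]\!]^*$. The *truth order* $\le$ is given by $\mathit{false}<\mathit{undef}<\mathit{true}$. The *precision order* $\preceq$ is given by $\mathit{undef}\prec\mathit{false}$ and $\mathit{undef}\prec\mathit{true}$. Both orders are equality on $U$ and extend pointwise to functions.

A *completion* of $e\in[\![\rho]\!]^*$ is an element $d\in[\![\rho]\!]$ with $e\preceq d$. Replacing $\mathit{undef}$ by $\mathit{false}$ everywhere always gives one, and a two-valued $e$ is its own only completion. The *application* of $f\in[\![\rho\to\pi]\!]^*$ to $e$ is

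$$f\cdot e=\bigwedge\nolimits_{\preceq}\{f(d)\mid d\text{ is a completion of }e\}.$$

Explicitly, for a tuple $\bar c$ of remaining arguments and $v\in\{\mathit{false},\mathit{true}\}$,

$$(f\cdot e)(\bar c)=v\quad\text{iff}\quad f(d)(\bar c)=v\ \text{ for every completion } d \text{ of } e. \tag{1}$$

An *interpretation* $\mathcal K$ assigns an element of $[\![\pi]\!]^*$ to each predicate constant $\mathsf p:\pi$ of $\mathsf P$. Equivalently, it assigns a truth value to each *atom* $(\mathsf p,\bar d)$, where $\bar d$ is a full tuple of two-valued arguments for $\mathsf p$. Let $B$ be the set of atoms. We identify $\mathcal K$ with the pair $(\mathcal K_1,\mathcal K_2)$ consisting of its true atoms and its non-false atoms. Interpretations are thus the pairs $(I,J)$ with $I\subseteq J\subseteq B$, the *two-valued* ones are those with $I=J$, and the pointwise orders read

$$
\begin{aligned}
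(I,J)\le(I',J')&\quad\text{iff}\quad I\subseteq I'\text{ and }J\subseteq J',\\
(I,J)\preceq(I',J')&\quad\text{iff}\quad I\subseteq I'\text{ and }J\supseteq J'.
\end{aligned}
$$

**Definition 4.1.** A *state* $s$ gives each variable of type $\rho$ a value in $[\![\rho]\!]$. A body is evaluated under $s$ and $\mathcal K$ as follows.

- Variables are read from $s$, predicate constants are read from $\mathcal K$, and individual constants denote themselves.
- Application is the operation $f\cdot e$, and equality is identity on $U$.
- Negation exchanges $\mathit{true}$ and $\mathit{false}$ and fixes $\mathit{undef}$. Conjunction is the $\le$-minimum.

The interpretation $\mathcal T_{\mathsf P}(\mathcal K)$ gives an atom $(\mathsf p,\bar d)$ the $\le$-maximum of the values of the bodies of the rules for $\mathsf p$, over all states that send the head variables to $\bar d$. An empty maximum is $\mathit{false}$, and an empty minimum is $\mathit{true}$.

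An interpretation $\mathcal K$ is a *model* if under no state does a body have a greater truth value than its head, that is, if $\mathcal T_{\mathsf P}(\mathcal K)\le\mathcal K$. We write $A_1(I,J)$ and $A_2(I,J)$ for the two components of $\mathcal T_{\mathsf P}((I,J))$.

**Definition 4.2.** An interpretation $(I,J)$ is a *three-valued stable model* if

- $I$ is the least fixpoint of $A_1(\cdot,J)$, which is defined on the subsets of $J$, and
- $J$ is the least fixpoint of $A_2(I,\cdot)$, which is defined on the supersets of $I$.

It is a *stable model* if in addition $I=J$. The *well-founded model* is the $\preceq$-least three-valued stable model.

## 5 The Reduct Operator

In this section $\mathsf P$ need not be stratified. We describe the reduct of $\mathsf P$ by $\mathcal K$ through its consequence operator $F(\mathcal K,\cdot)$.

**Definition 5.1.** The interpretation $F(\mathcal K,\mathcal X)$ is computed as in Definition 4.1, except that the frozen occurrences of predicate constants are read from $\mathcal K$ and the other occurrences from $\mathcal X$. In particular, $F(\mathcal K,\mathcal K)=\mathcal T_{\mathsf P}(\mathcal K)$.

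The following properties can be read off the operations that evaluate a body.

**Lemma 5.1.** *The operator $F$ is (a) $\preceq$-monotone in both arguments, (b) two-valued on two-valued arguments, and (c) $\le$-monotone in its second argument.*

**Definition 5.2.** Let $\bot=(\emptyset,\emptyset)$, and let $\Gamma(\mathcal K)$ be the result of applying $F(\mathcal K,\cdot)$ to $\bot$ a total of $2|B|$ times.

By (c), these iterates increase and stay below every $\mathcal X$ with $F(\mathcal K,\mathcal X)\le\mathcal X$. Each atom can rise at most twice, so they reach a fixpoint. Hence

$$F(\mathcal K,\Gamma(\mathcal K))=\Gamma(\mathcal K),\qquad\quad F(\mathcal K,\mathcal X)\le\mathcal X\ \Longrightarrow\ \Gamma(\mathcal K)\le\mathcal X. \tag{2}$$

Moreover, $\Gamma$ is composed of finitely many copies of $F$ and the two-valued constant $\bot$, so it inherits (a) and (b).

**Corollary 5.1.** *$\Gamma$ is $\preceq$-monotone and maps two-valued interpretations to two-valued ones.*

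The next lemma links $\Gamma$ to the semantics.

**Lemma 5.2.** *Every three-valued stable model is a fixpoint of $\Gamma$.*

The converse fails in general. For the rules `id R :- R` and `p :- id p`, interpreting `id` as the identity and `p` as true gives a fixpoint of $\Gamma$ that is not stable. So this reduct cannot serve as a definition of the semantics, but it is enough for our proof.

## 6 Properties of the Stable Models

In a stratified program, each application of $\Gamma$ makes one more stratum independent of the starting point.

**Lemma 6.1.** *If $\mathsf P$ is stratified with all $S(\mathsf p)<r$, then $\Gamma^r$ is constant.*

The constant value is two-valued by Corollary 5.1, and every three-valued stable model equals it by Lemma 5.2. If one takes the existence of the well-founded model from AFT, as Bogaerts et al. do, the proof ends here. In Appendix B we add a few lines that establish existence too.

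**Theorem 6.1.** *A stratified $\mathcal{HOL}$ program has exactly one three-valued stable model, and this model is two-valued. Consequently, its well-founded model exists, is two-valued, and is its unique stable model.*

The same tools give Theorems 7.1–7.3 of Bogaerts et al. (2024), which do not assume stratification. They play no part in the proof of Theorem 6.1.

**Theorem 6.2.** *Let $\mathsf P$ be any $\mathcal{HOL}$ program.*

1. *If $\mathsf P$ is propositional, its three-valued stable models are those of Przymusinski (1990), and its stable models are those of Gelfond and Lifschitz (1988).*
2. *Every three-valued stable model is a $\le$-minimal model.*
3. *A two-valued well-founded model is the only three-valued stable model.*

## 7 Related and Future Work

The language, the semantics and the theorems of Section 6 are due to Bogaerts et al. (2024). Only the proof is offered as new. We know of no proof of Theorem 6.1 other than theirs, and Charalambidis et al. (2026b, Lemma A.2) obtain uniqueness by citing it. Charalambidis et al. (2026a) prove that stratified programs have a unique model under a different semantics, based on equilibrium logic, and relate that model to the one studied here.

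Our proof shares with the original the routine check that evaluation respects precision and two-valuedness. Parts (a) and (b) of Lemma 5.1 are the two-argument form of their Lemma 6.1. It does without the following:

- a separate two-valued operator $T_{\mathsf P}$, and the key identity $A_{\mathsf P}(I,J)=(T_{\mathsf P}(I),T_{\mathsf P}(J))$ up to the first stratum where $I$ and $J$ differ (their Lemma C.2);
- the choice of a least offending stratum and the interpretation spliced at it;
- the construction of the well-founded fixpoint by stable revision of reliable and prudent pairs (Denecker et al. 2004).

Each of our ingredients has a first-order ancestor. On propositional programs, $\Gamma$ is the operator of Przymusinski (1990). Freezing arguments is the analogue of treating aggregates like negative literals, as Kemp and Stuckey (1991) do. For aggregate programs, Son et al. (2006, Theorem 9) prove a two-valued counterpart of Lemma 5.2. Our proof of that lemma adapts to two arguments the proof by Denecker et al. (2004) that stable fixpoints are minimal, which also appears as Proposition C.1 of Bogaerts et al. (2024).

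Lemma 6.1 is a finite contraction argument, of the kind advocated by Fitting (1994). Its closest precedent is Theorem 6 of Hitzler (2004): the two-valued Gelfond–Lifschitz operator of a locally stratified normal program is strictly contracting, so the stable model is unique. We run the contraction on *three-valued* interpretations, among which the two-valued ones form an invariant subset. This is what makes the well-founded model two-valued without further calculation.

A natural next step is to freeze fewer occurrences, for example by exempting arguments in which a predicate is monotone. It would be interesting to know whether the argument then covers useful programs that recurse through arguments, which Definition 3.1 excludes.

## Appendix A Proofs of Section 5

**Lemma 5.1.** *The operator $F$ is (a) $\preceq$-monotone in both arguments, (b) two-valued on two-valued arguments, and (c) $\le$-monotone in its second argument.*

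*Proof.* Variables, individual constants and equalities have two-valued meanings that depend on neither argument of $F$. From these and the values of the predicate constants, $F$ is computed by application, negation, minimum and maximum. It suffices to inspect these four operations.

(a) We need a result $\mathit{true}$ or $\mathit{false}$ to persist when the inputs become more precise. This is clear for negation, minimum and maximum. For application it follows from (1): if $f\preceq f'$ and $e\preceq e'$, then $f'$ keeps every value $\mathit{true}$ or $\mathit{false}$ of $f$, and every completion of $e'$ is a completion of $e$.

(b) If $f$ and $e$ are two-valued, so is $f\cdot e=f(e)$. The other three operations clearly preserve two-valuedness.

(c) A value read from the second argument passes only through the function position of applications, a minimum and a maximum. The last two are $\le$-monotone. If $f\le f'$, then by (1), $f'\cdot e$ is true wherever $f\cdot e$ is, and $f\cdot e$ is false wherever $f'\cdot e$ is. Hence $f\cdot e\le f'\cdot e$. $\square$

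Before the next proof, we recall the standard fact that a three-valued stable model $(I,J)$ satisfies, for all $X\subseteq J$ and $Y\supseteq I$,

$$A_1(X,J)\subseteq X\ \Longrightarrow\ I\subseteq X,\qquad\quad A_2(I,Y)\subseteq Y\ \Longrightarrow\ J\subseteq Y. \tag{3}$$

This is the Knaster–Tarski theorem (Tarski 1955): the least fixpoint of a monotone self-map $g$ of a complete lattice lies below every $x$ with $g(x)\le x$. The theorem applies because $\mathcal T_{\mathsf P}$ is $\preceq$-monotone by Lemma 5.1(a), so the two maps are monotone and stay within their domains:

$$
\begin{aligned}
A_1(X,J)&\subseteq A_1(J,J)\subseteq A_2(J,J)\subseteq A_2(I,J)=J,\\
A_2(I,Y)&\supseteq A_2(I,I)\supseteq A_1(I,I)\supseteq A_1(I,J)=I.
\end{aligned}
$$

**Lemma 5.2.** *Every three-valued stable model is a fixpoint of $\Gamma$.*

*Proof.* Let $\mathcal K=(I,J)$ be a three-valued stable model and let $\mathcal N=\Gamma(\mathcal K)=(X,Y)$. Since $F(\mathcal K,\mathcal K)=\mathcal K$, (2) gives $\mathcal N\le\mathcal K$, that is, $X\subseteq I$ and $Y\subseteq J$.

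Hence $(X,J)\preceq\mathcal K$ and $(X,J)\preceq\mathcal N$. By Lemma 5.1(a) and (2),

$$\mathcal T_{\mathsf P}((X,J))\preceq F(\mathcal K,\mathcal N)=\mathcal N .$$

The first components give $A_1(X,J)\subseteq X$, so $X=I$ by (3).

Now $\mathcal K\preceq(I,Y)=\mathcal N$, and in the same way

$$\mathcal N=F(\mathcal K,\mathcal N)\preceq\mathcal T_{\mathsf P}(\mathcal N).$$

The second components give $A_2(I,Y)\subseteq Y$, so $Y=J$ by (3). $\square$

## Appendix B Proofs of Section 6

**Lemma 6.1.** *If $\mathsf P$ is stratified with all $S(\mathsf p)<r$, then $\Gamma^r$ is constant.*

*Proof.* Write $\mathcal K\equiv_n\mathcal K'$ if the two interpretations agree on every $\mathsf p$ with $S(\mathsf p)<n$. In a rule whose head has stratum at most $n$, the frozen occurrences have stratum below $n$ and the others have stratum at most $n$. Therefore

$$\mathcal K\equiv_n\mathcal K'\ \text{ and }\ \mathcal X\equiv_{n+1}\mathcal X'\quad\Longrightarrow\quad F(\mathcal K,\mathcal X)\equiv_{n+1}F(\mathcal K',\mathcal X').$$

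Iterating from $\mathcal X=\mathcal X'=\bot$ shows that $\mathcal K\equiv_n\mathcal K'$ implies $\Gamma(\mathcal K)\equiv_{n+1}\Gamma(\mathcal K')$. The lemma follows, because $\equiv_0$ always holds and $\equiv_r$ is equality. $\square$

**Theorem 6.1.** *A stratified $\mathcal{HOL}$ program has exactly one three-valued stable model, and this model is two-valued. Consequently, its well-founded model exists, is two-valued, and is its unique stable model.*

*Proof.* Choose $r$ above the strata of the finitely many predicate constants of $\mathsf P$, and let $\mathcal M$ be the constant value of $\Gamma^r$.

*Two-valuedness.* By Corollary 5.1, $\mathcal M=\Gamma^r(\bot)$ is two-valued, say $\mathcal M=(M,M)$.

*Uniqueness.* By Lemma 5.2, every three-valued stable model $\mathcal K$ satisfies $\mathcal K=\Gamma^r(\mathcal K)=\mathcal M$.

*Existence.* We have $\Gamma(\mathcal M)=\Gamma^r(\Gamma(\bot))=\mathcal M$, so $\mathcal T_{\mathsf P}(\mathcal M)=\mathcal M$ by (2). Thus $M$ is a fixpoint of both $A_1(\cdot,M)$ and $A_2(M,\cdot)$. For the second map it is the least one, being the least element of the domain.

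For the first map, let $X\subseteq M$ satisfy $A_1(X,M)=X$, and put $\mathcal N=(X,M)$.

- Since $(X,B)\preceq\mathcal N$, Lemma 5.1(a) gives $F(\mathcal N,(X,B))_1\subseteq F(\mathcal N,\mathcal N)_1=X$. So $F(\mathcal N,(X,B))\le(X,B)$, and (2) gives $\Gamma(\mathcal N)_1\subseteq X$.
- Since $\mathcal N\preceq\mathcal M$, Corollary 5.1 gives $\Gamma(\mathcal N)\preceq\Gamma(\mathcal M)=\mathcal M$. So $\Gamma(\mathcal N)_2\supseteq M$.

Together these say that $\Gamma(\mathcal N)\preceq\mathcal N$. As $\Gamma$ is $\preceq$-monotone,

$$\mathcal M=\Gamma^r(\mathcal N)\preceq\cdots\preceq\Gamma(\mathcal N)\preceq\mathcal N,$$

and so $M\subseteq X$. Hence $\mathcal M$ is a stable model. Being the only three-valued stable model, it is also the $\preceq$-least one. $\square$

This completes the proof of the main theorem. We finish with the additional properties.

**Theorem 6.2.** *Let $\mathsf P$ be any $\mathcal{HOL}$ program.*

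1. *If $\mathsf P$ is propositional, its three-valued stable models are those of Przymusinski (1990), and its stable models are those of Gelfond and Lifschitz (1988).*
2. *Every three-valued stable model is a $\le$-minimal model.*
3. *A two-valued well-founded model is the only three-valued stable model.*

*Proof.* *Statement 1.* Here the frozen occurrences are exactly the negated atoms. By (2), $\Gamma(\mathcal K)$ is the $\le$-least model of the program in which each negative literal is replaced by its value in $\mathcal K$. So Przymusinski's models are, by definition, the fixpoints of $\Gamma$. For two-valued $\mathcal K$, Definition 5.2 computes the least model of the Gelfond–Lifschitz reduct, so their stable models are the two-valued fixpoints.

By Lemma 5.2, it remains to show that every fixpoint $\mathcal K=(I,J)$ of $\Gamma$ satisfies Definition 4.2. By (2), $\mathcal T_{\mathsf P}(\mathcal K)=\mathcal K$. In the computation of $F(\mathcal K,(X,Y))$, a body is true iff its positive atoms lie in $X$ and its negated atoms lie outside $J$. It is non-false iff they lie in $Y$ and outside $I$, respectively. Thus, for $X\subseteq J$ and $Y\supseteq I$ with $X\subseteq Y$,

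$$F(\mathcal K,(X,Y))=(A_1(X,J),\,A_2(I,Y)).$$

If $A_1(X,J)=X$, then $(X,J)$ is a fixpoint of $F(\mathcal K,\cdot)$, so $I\subseteq X$ by (2). If $A_2(I,Y)=Y$, then $(I,Y)$ is such a fixpoint, so $J\subseteq Y$.

*Statement 2.* Let $(I,J)$ be a three-valued stable model and let $(X,Y)\le(I,J)$ be a model. Since $(X,J)\preceq(X,Y)$, we have $A_1(X,J)\subseteq A_1(X,Y)\subseteq X$, so $X=I$ by (3). Then $A_2(I,Y)\subseteq Y$, so $Y=J$ by (3).

*Statement 3.* Every three-valued stable model lies $\preceq$-above the well-founded model, and a two-valued interpretation is $\preceq$-maximal. $\square$
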